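# The Length of Dilogarithm Identities and Group Homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupont and Sah obtained the Richmond–Szekeres and Kirillov–Reshetikhin identities, as congruences, from an $m$-cell generator of the third homology of a cyclic group of order $m$. We replace their congruence by an exact formula valid for every 3-cycle of the rotation group. We then ask how many terms an identity needs if its value has denominator $m$. Every rational number with denominator $m$ is, modulo integers, the value of an identity with at most $12\log_2(12m)$ terms. This order is optimal among all identities with totally real arguments of bounded height, whatever their coefficients. For coefficients $\pm1$ and arbitrary heights it is optimal up to a factor $\log\log m$.

## §0. Introduction.

The identities of Richmond–Szekeres [RS] and Kirillov–Reshetikhin [KR] express central charges of conformal field theories as sums of values of Rogers' dilogarithm. Dupont and Sah [DS, Theorems 5.7 and 5.9] recovered them modulo $\pi^2/2$ from the cycles $\sum_j[g^p|g^j|g^q]$ of a cyclic group of order $m$. They left the resulting integral ambiguity open for general $p,q$. Frenkel and Szenes [FS] used the same identities to construct torsion in $K_3$ of totally real fields, and Zickert [Z, §8] used the same $m$-cell cycle for more general fields. Many further families are known; see [K2] for a survey and [N] for the simply laced $Y$-systems. Closest to the present work are Kirillov's sums of fractional level [K1, §3]. Their length is a sum of partial quotients, so it is logarithmic for special denominators. In the opposite direction, there are recent bounds on the fields that occur for modular Nahm sums of rank two [HB]. We know of no earlier explicit bound on the denominator of an identity of arbitrary length.

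Our main result, Theorem 1.4, gives such a bound together with a matching construction. The construction rests on the following fact. On a cycle, the dilogarithm of an inscribed quadrilateral may be replaced by the angle between its diagonals, suitably normalized (§2). This removes the integral ambiguity and evaluates short cycles built from the binary expansion of $m$ (§3). For the bounds, we note that an identity with denominator $m$ has nearly $m$ Galois conjugates with distinct values (§4). Counting these by Khovanskii's theory [Kh] would lead to an exponent quadratic in the length. We count them instead by an interpolation determinant (§5) and by a quantitative Sard theorem (§6).

## §1. Rogers' Dilogarithm and the Beta Map.

For $0<x<1$ put $L(x)=\mathrm{Li}_2(x)+\frac12\log x\log(1-x)$, so that $L(x)+L(1-x)=\pi^2/6$. Extend $L$ to a continuous function on $\mathbf R$ by

$$L(x)=\frac{\pi^2}{3}-L(1/x)\quad(x>1),\qquad L(x)=-L\Big(\frac{x}{x-1}\Big)\quad(x<0).$$

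Modulo $\pi^2/6$, each of the substitutions $x\mapsto1-x$ and $x\mapsto1/x$ changes the sign of $L$. With the notation $\langle U,V\rangle=U\,dV-V\,dU$ we have

$$2\,dL=\langle\log|x|,\log|1-x|\rangle.\tag{1.1}$$

For a formal sum $\xi=\sum_{i=1}^n e_i[x_i]$, with nonzero integers $e_i$ and $x_i\in\mathbf R-\{0,1\}$, define

$$\beta(\xi)=\sum e_i\log|x_i|\wedge\log|1-x_i|\in\Lambda^2_{\mathbf Q}\mathbf R,\qquad c(\xi)=\frac6{\pi^2}\sum e_iL(x_i).\tag{1.2}$$

Up to sign and torsion, $\beta$ is the beta map of [NRT] and [DS, §6].

**Definition 1.3.** We call $\xi$ an *identity* if the $x_i$ are totally real algebraic numbers in $(0,1)$ and $\beta(\xi)=0$. Its *length* is $n$. Its *value* $c(\xi)$ is rational (Lemma 4.1), and $m$ denotes the denominator of the value. We put $N=\sum|e_i|$ and $H=\frac1n\sum\mathrm{ht}(x_i)$, where $\mathrm{ht}$ is the absolute logarithmic Weil height.

**Theorem 1.4.**

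(a) *Every non-integral rational number with denominator $m$ is congruent modulo $\mathbf Z$ to the value of an identity with all $e_i=1$, with $H\le\log4$, and with $n\le12\log_2(12m)$.*

(b) *Every identity satisfies $m\le60\cdot4^{n+1}\big(840(H+2)\big)^{4n}$.*

(c) *Every identity satisfies $\log m\le Cn\log(n+\log N+1)$, with an absolute constant $C$. If $\log N\le n$, then $\log m\le(1+o(1))\,n\log n$ as $n\to\infty$.*

Thus, for any fixed bound $H_0\ge\log4$, the shortest identity with denominator $m$ and $H\le H_0$ has length of exact order $\log m$. For coefficients $\pm1$ and unrestricted heights, the least length lies between $(1-o(1))\log m/\log\log m$ and $12\log_2(12m)$.

## §2. Geometry of Inscribed Quadrilaterals.

Let $Q=Q(a,b,a',b')$ be a quadrilateral inscribed in the circle $\mathbf R/\mathbf Z$, with consecutive arcs $a,b,a',b'>0$ of sum 1. Its cross-ratio $x=x(Q)$ satisfies, by Ptolemy's theorem,

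$$x=\frac{\sin\pi a\,\sin\pi a'}{\sin\pi(a+b)\sin\pi(b+a')},\qquad1-x=\frac{\sin\pi b\,\sin\pi b'}{\sin\pi(a+b)\sin\pi(b+a')}.\tag{2.1}$$

Put $\nu(Q)=a+a'$. The diagonals of $Q$ meet at the angle $\pi\nu(Q)$.

Let $\mathcal T$ be the abelian group generated by triangles $T(a_1,a_2,a_3)$ with positive arcs of sum 1. The symbol is alternating in the three arcs and vanishes when two of them agree. So $\mathcal T$ is free on the triangles with $a_1<a_2<a_3$. Write $T(a,b)=T(a,b,1-a-b)$ and set

$$\partial Q=T(b,a')-T(a',b')+T(b',a)-T(a,b).$$

A chain $\sum e_iQ_i$ is *closed* if $\sum e_i\,\partial Q_i=0$.

Let $s(a)=\log(2\sin\pi a)$. For an alternating biadditive pairing $\{\ ,\ \}$, define

$$\tau\,T(a_1,a_2,a_3)=\{s(a_1),s(a_2)\}+\{s(a_2),s(a_3)\}+\{s(a_3),s(a_1)\}.$$

Expanding (2.1) and using $s(1-a)=s(a)$ gives

$$\{\log x,\log(1-x)\}=-\tau(\partial Q).\tag{2.2}$$

**Lemma 2.3.** *There is a homomorphism $\Phi:\mathcal T\to\mathbf R$ such that $L(x(Q))=\frac{\pi^2}{6}\nu(Q)-\frac12\Phi(\partial Q)$ for every $Q$.*

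Proof. Take $\langle\ ,\ \rangle$ as the pairing, so that $\tau$ is a 1-form on the open simplex of triangles. The angles $A_i=\pi a_i$ have sum $\pi$, whence $\sum_{i<j}\cot A_i\cot A_j=1$. Therefore $d\tau=2\pi^2\,da_1\wedge da_2$. The form

$$\tau_0=\frac{\pi^2}3\big(\langle a_1,a_2\rangle+\langle a_2,a_3\rangle+\langle a_3,a_1\rangle\big)=\pi^2\langle a_1,a_2\rangle+\frac{\pi^2}3(da_1-da_2)$$

has the same differential. Let $\Phi$ be the primitive of $\tau-\tau_0$ that vanishes at the equilateral triangle. It is alternating, so it is defined on $\mathcal T$. Summing over the four faces of $Q$, we find

$$-\tau_0(\partial Q)=\pi^2\langle\nu,1-\nu\rangle+\frac{4\pi^2}{3}d\nu=\frac{\pi^2}3d\nu.$$

By (1.1) and (2.2), the asserted formula holds up to an additive constant. For the square we have $x=\nu=\frac12$ and $\partial Q=0$, so the constant is zero. ∎

For $a=a'$ this is a form of [K1, Proposition 3.1]. The lemma and (2.2), now applied to the pairing $\wedge$, give the following.

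**Theorem 2.4.** *If $\sum e_iQ_i$ is closed and $\xi=\sum e_i[x(Q_i)]$, then $\beta(\xi)=0$ and*

$$c(\xi)=\sum e_i\,\nu(Q_i).$$

If all arcs lie in $\frac1M\mathbf Z$, each $x(Q_i)$ lies in $\mathbf Q(\cos2\pi/M)$, so $\xi$ is an identity. By (2.1), each $x(Q_i)$ is then a quotient of two algebraic integers whose conjugates have modulus at most 4. Hence $H\le\log4$.

For example, the quadrilaterals with arcs $\frac1m(1,j,1,m-2-j)$, for $1\le j\le m-3$, form a closed chain because their boundaries telescope. Each has $\nu=2/m$, and we get the Kirillov–Reshetikhin identity

$$\sum_{j=1}^{m-3}L\Big(\frac{\sin^2(\pi/m)}{\sin^2((j+1)\pi/m)}\Big)=\frac{\pi^2}6\cdot\frac{2(m-3)}m.$$

At prime level there is a converse.

**Theorem 2.5.** *Let $p$ be prime and let all arcs of the $Q_i$ lie in $\frac1p\mathbf Z$. If $\sum e_i[x(Q_i)]$ is an identity, then $\sum e_iQ_i$ is closed.*

Proof. By (2.2) it suffices to show that $\tau$, for the pairing $\wedge$, is injective on combinations of triangles of level $p$. The numbers $s(j/p)$, $0<j<p/2$, are linearly independent over $\mathbf Q$ [Wa, Chapter 8].

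In a nonzero combination, choose a triangle $a_1<a_2<a_3$ with $a_3$ maximal. Its image contains the basis element $s(a_1)\wedge s(a_2)$ with coefficient 1. Any other triangle whose image contains this element has the arcs $a_1$ and $1-a_2$. Since $1-a_2>a_3$, that triangle does not occur in the combination. ∎

The converse fails at level 8. The arcs $\frac18(1,1,1,5)$ and $\frac18(1,2,2,3)$ give the same cross-ratio $1-1/\sqrt2$ but different values of $\nu$.

## §3. Homology of the Rotation Group.

We use the normalized bar complex of the discrete group $\mathbf R/\mathbf Z$. The cell $[f|g|h]$ has vertices $(0,f,f+g,f+g+h)$. If they are distinct, an even permutation puts them in counterclockwise order, and we attach the resulting quadrilateral $Q$ to the cell. It is determined up to the exchange $(a,b,a',b')\mapsto(a',b',a,b)$, which preserves $x$, $\nu$ and $\partial$.

To $-[f|g|h]$ we attach the quadrilateral obtained from an odd permutation. This replaces $x,\nu,\partial Q$ by $1-x,\ 1-\nu,\ -\partial Q$. To a 2-cell we attach its triangle, with the sign of its orientation. Cells with a repeated vertex are discarded.

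These rules commute with $\partial$, since the signed triangle is an alternating function of its vertices. *Thus every 3-cycle $z$ gives a closed chain with positive coefficients.* We write $c(z)$ for its value, which Theorem 2.4 computes exactly.

We first treat the cycles of Dupont and Sah. Let $0<p,q<m$ and $\theta=\pi/m$, and put

$$y_j=\frac{\sin p\theta\,\sin q\theta}{\sin(p+j)\theta\,\sin(q+j)\theta}.$$

By [DS, (4.4)–(4.7)], the $j$-th summand in [DS, Theorem 5.9] is $L(y_j)$.

**Theorem 3.1.** *With $j$ running over the residues modulo $m$ other than $0,-p,-q,-p-q$,*

$$\sum_jL(y_j)=\pi^2\Big(\min(p,q)-\frac{pq}m-\frac12\Big)+\frac{\pi^2}6\big(\delta_{p+q,m}-\delta_{p,q}\big).$$

Proof. Both sides are invariant under $p\leftrightarrow q$ and under $(p,q)\mapsto(m-p,m-q)$. So assume $p\le q$ and $p+q\le m$. The cells of the cycle $\sum_j[\frac pm|\frac jm|\frac qm]$ give the following quadrilaterals, where $0<i<p$.

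| $j$ | arcs times $m$ | $y_j$ | $\frac6{\pi^2}(L(y_j)-L(x))$ |
|---|---|---|---|
| $0<j<m-p-q$ | $(p,\,j,\,q,\,m-p-q-j)$ | $x$ | $0$ |
| $m-p-q+i$ | $(i,\,p-i,\,m-p-q+i,\,q-i)$ | $1/(1-x)$ | $1$ |
| $m-q<j<m-p$ | $(q+j-m,\,m-q,\,m-p-j,\,p)$ | $1-1/x$ | $-1$ |
| $m-i$ | $(i,\,q-i,\,m-p-q+i,\,p-i)$ | $1/(1-x)$ | $1$ |

By Theorem 2.4, $6m/\pi^2$ times the sum equals

$$(m-p-q-1+\delta_{p+q,m})(p+q)+2(p-1)(2m-q)+(q-p-1+\delta_{p,q})(q-p-m).$$

This simplifies to $m(6p-3+\delta_{p+q,m}-\delta_{p,q})-6pq$. ∎

The case where $p=q$ is prime to $m$ is [K1, Corollary 2.4(i)].

To evaluate short cycles we need only the value modulo $\mathbf Z$. Let $\psi$ be the periodic function with $\psi(0)=0$ and $\psi(t)=t-\frac12$ on $(0,1)$. The orientation of $(0,f,f+g)$ is

$$o(f,g)=2\big(\psi(f+g)-\psi(f)-\psi(g)\big)\in\{0,\pm1\}.$$

**Lemma 3.2.** *For a cycle $z=\sum\pm[f|g|h]$ we have $c(z)\equiv3\sum\pm f\cdot o(g,h)\pmod{\mathbf Z}$.*

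Proof. For vertices $t_0,\dots,t_3$, let $o_i$ be the orientation of the triple that omits $t_i$. The element $-\sum(-1)^it_io_i$ of $\mathbf R/\mathbf Z$ is alternating in the vertices and vanishes if two of them coincide. It equals $\nu$ when they are in counterclockwise order. So by Theorem 2.4 the cell $[f|g|h]$ contributes

$$f\,o_1-(f+g)\,o_2+(f+g+h)\,o_3.$$

Put $\kappa[f|g]=(2f+g)\,o(f,g)$. Using $o_0-o_1+o_2-o_3=0$, the displayed expression becomes $3f\,o_0+\kappa(\partial[f|g|h])$. The last term sums to zero on a cycle. ∎

**Proof of Theorem 1.4(a).** Put $S(f,g)=[f|g]-[g|f]$ and consider the prism

$$P(f,f';g)=[f|f'|g]-[f|g|f']+[g|f|f'].$$

Its boundary is $S(f,g)+S(f',g)-S(f+f',g)$. Since $o$ is symmetric, it contributes $3g\cdot o(f,f')$ in Lemma 3.2.

Let $0<q<M$ and $k=\lfloor\log_2M\rfloor$. The binary expansion of $M$ gives integers $m_0=1$ and $m_{j+1}=2m_j+\epsilon_j$, with $\epsilon_j\in\{0,1\}$ and $m_k=M$. Define real numbers

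$$\alpha=1/M,\qquad f_j=m_j/M,\qquad g_j=2^{k-j}q/M,\qquad w_j=m_jg_j.$$

They satisfy $f_{j+1}=2f_j+\epsilon_j\alpha$, $g_j=2g_{j+1}$ and $w_{j+1}=w_j+\epsilon_jg_{j+1}$. Let $z=z_0+\dots+z_{k-1}$, where

$$z_j=P(f_j,f_j;g_{j+1})+P(g_{j+1},g_{j+1};f_j)+\epsilon_j\big(P(2f_j,\alpha;g_{j+1})+P(w_j,g_{j+1};\alpha)\big).$$

Then

$$\partial z_j=S(f_j,g_j)-S(f_{j+1},g_{j+1})+S(w_j,\alpha)-S(w_{j+1},\alpha).$$

Since $f_0=\alpha$, $w_0=g_0$, and $f_k=1$ and $w_k=q$ are integers, $z$ is a cycle. It has at most $12k$ cells.

In Lemma 3.2, $z_j$ contributes $6(E_{j+1}-E_j)$, where

$$E_j=g_j\psi(f_j)-f_j\psi(g_j)+\alpha\psi(w_j)-w_j\psi(\alpha).$$

Here $E_0=0$ and $E_k=-\psi(q/M)-q\psi(1/M)$. Hence $c(z)\equiv-12q/M\pmod{\mathbf Z}$. To obtain the class of $r/m$, take $M=12m$ and $q\equiv-r\pmod m$. ∎

Binary expansions were used in a similar way in [BBB] to build small 2-complexes with cyclic fundamental group.

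## §4. Galois Conjugates of an Identity.

From now on $\xi$ is an identity, and $K\subset\mathbf R$ is the Galois closure of the field generated by its arguments. For $\sigma\in\mathrm{Gal}(K/\mathbf Q)$ put $\sigma\xi=\sum e_i[\sigma x_i]$. We use three known facts.

(i) Suslin's Bloch group $B(K)$ is the kernel of the map $[x]\mapsto x\otimes(1-x)$ from the pre-Bloch group to $K^\times\otimes K^\times$ modulo the elements $u\otimes v+v\otimes u$. It is a natural quotient of $K_3^{\rm ind}(K)$ [Su].

(ii) Since $K$ is totally real, $K_3^{\rm ind}(K)$ is finite [Bo]. It is naturally isomorphic to $H^0(K,\mathbf Q/\mathbf Z(2))$; see [Le], [MS], and [We, Chapter VI].

(iii) The function $c$ induces a homomorphism from the pre-Bloch group of $\mathbf R$ to $\mathbf R/\mathbf Z$; see [DS, (4.8)] and [FS, §5.1].

**Lemma 4.1.** *The value $c(\xi)$ is rational. There are $\sigma_1,\dots,\sigma_D$ such that the numbers $c(\sigma_j\xi)$ lie in $\frac1{2m}\mathbf Z$ and are distinct modulo $\mathbf Z$. Here $m\le60D^2$, and $D\ge m^{1-o(1)}$ as $m\to\infty$.*

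Proof. The $x_i$ and $1-x_i$ generate a free abelian group $\Gamma\subset\mathbf R_{>0}$, and $\sum e_i\,x_i\wedge(1-x_i)=0$ in $\Lambda^2\Gamma$. Hence $2\xi\in B(K)$, and $c(\xi)$ is rational by (i)–(iii).

By (i) and (ii), an element $\sigma$ of the absolute Galois group acts on $B(K)$ as multiplication by $\chi(\sigma)^2$, where $\chi$ is the cyclotomic character. Thus

$$2c(\sigma\xi)\equiv\chi(\sigma)^2\cdot2c(\xi)\pmod{\mathbf Z}.$$

As $\chi$ is surjective, we may take for $D$ the number of squares in $(\mathbf Z/m')^\times$, where $m'\in\{m,m/2\}$ is the denominator of $2c(\xi)$.

This number is multiplicative in $m'$. It equals $p^{k-1}(p-1)/2$ for an odd prime power $p^k$, and $2^{\max(k-3,0)}$ for $2^k$. So $D^2/m'\ge\frac18\cdot\frac13\cdot\frac45=\frac1{30}$, and $D\ge m^{1-o(1)}$. ∎

We also record that $\beta(\xi)=0$ implies

$$\sum e_i\big(\lambda(x_i)\lambda'(1-x_i)-\lambda'(x_i)\lambda(1-x_i)\big)=0\tag{4.2}$$

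for any homomorphisms $\lambda,\lambda'$ from $\Gamma$, or from $K^\times$, to $\mathbf C$. In particular $\mathrm{Hom}(\Gamma,\mathbf R)$ is an isotropic subspace of a symplectic $\mathbf R^{2n}$. So the rank $r$ of $\Gamma$ is at most $n$.

## §5. Identities of Bounded Height.

Let $s=2n$, and let $b_1,\dots,b_s$ be the generators $x_i,1-x_i$ of $\Gamma$. In the torus $X=\mathrm{Hom}(\Gamma,\mathbf C^\times)$, let $Y$ be the common zero set of the Laurent polynomials

$$f_i(t)=t(x_i)+t(1-x_i)-1,\qquad1\le i\le n.$$

Each $\sigma$ defines a point $t_\sigma\in Y$ by $t_\sigma(\gamma)=\sigma\gamma$. The set $Y$ may be singular and of positive dimension.

**Lemma 5.1.** *If $t_\sigma$ and $t_{\sigma'}$ lie in the same connected component of $Y$, then $c(\sigma\xi)\equiv c(\sigma'\xi)\pmod{\mathbf Z}$.*

Proof. Join the two points by a piecewise smooth path in $Y$, and lift it to a path $\lambda$ in $\mathrm{Hom}(\Gamma,\mathbf C)$. Then $U_i=\lambda(x_i)$ and $V_i=\lambda(1-x_i)$ are logarithms of $t(x_i)$ and $1-t(x_i)$. By (4.2), $\sum e_i\langle U_i,V_i\rangle$ vanishes along the path.

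For each $i$, deform the path of $t(x_i)$ in $\mathbf C-\{0,1\}$ into real segments and small half-circles about 0 and 1. On a segment, $\mathrm{Re}\langle U_i,V_i\rangle=2\,dL$ by (1.1). On a half-circle, one logarithm is close to an element of $2\pi\sqrt{-1}\,\mathbf Z$, while the other changes by $\pm\pi\sqrt{-1}$. So a half-circle contributes an element of $2\pi^2\mathbf Z$ in the limit. Therefore

$$\mathrm{Re}\int\langle U_i,V_i\rangle\equiv2L(\sigma'x_i)-2L(\sigma x_i)\pmod{2\pi^2\mathbf Z}.$$

Multiplying by $e_i$ and summing proves the lemma. ∎

Write $\Gamma\otimes\mathbf R$ additively. Let $\Gamma_0$ be the finite set of $\gamma\in\Gamma$ that can be written there as $\sum c_kb_k$, with real $c_k$ and $\sum|c_k|\le2r+2$.

The next lemma follows Bombieri's method [Bom] and uses Hörmander's theorem in the following form [Hö], [De, Chapter 5]. Give $X$ a flat invariant metric, and let $\varphi$ be the sum of a plurisubharmonic function and a smooth strictly plurisubharmonic function. If $w$ is a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with $\int|w|^2e^{-\varphi}<\infty$, then $w=\bar\partial u$ for some $u$ with $\int|u|^2e^{-\varphi}<\infty$.

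**Lemma 5.2.** *If $t_1,\dots,t_D$ lie in distinct connected components of $Y$, then the matrix $(t_j(\gamma))$, $\gamma\in\Gamma_0$, has rank $D$.*

Proof. Put

$$F=\sum_i|f_i|^2,\qquad\rho=1+\sum_k\big(|t(b_k)|^2+|t(b_k)|^{-2}\big).$$

The function $\log\rho$ is strictly plurisubharmonic. Let $\kappa_j$ be the supremum of those $\kappa$ for which $F^{-\kappa}$ is integrable near $t_j$. Then $0<\kappa_j\le r$. Number the points so that $\kappa_1\ge\dots\ge\kappa_D$. It suffices to find, for each $j$, a Laurent polynomial supported in $\Gamma_0$ that equals 1 at $t_j$ and 0 at every $t_l$ with $l>j$.

Choose a Laurent polynomial $G$ with $G(t_j)=1$ that vanishes on the components of $Y$ not containing $t_j$. There are positive integers $d$ and $\mu$ such that $|G|^2=O(\rho^d)$ on $X$ and, by the Nullstellensatz, $|G|^{2\mu}=O(F)$ near each $t_l$ with $l\ne j$. Choose $\kappa>0$ with $\kappa_j-1/(d\mu)<\kappa<\kappa_j$, and set

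$$\varphi=\kappa\log F+\frac1d\log|G|^2+r\log\sum_k|t(b_k)-t_j(b_k)|^2+\log\rho.$$

The function $e^{-\varphi}$ is not integrable near $t_j$, because of the third term. It is not integrable near $t_l$ for $l>j$, because $\kappa+1/(d\mu)>\kappa_l$. It is integrable on compact subsets of a small punctured neighbourhood of $t_j$.

Let $\theta$ be a cutoff function that equals 1 near $t_j$ and is supported in that neighbourhood together with $t_j$. We may assume that its support contains no other $t_l$. Solve $\bar\partial u=\bar\partial\theta$ by Hörmander's theorem. Near $t_j$ and near each $t_l$ with $l>j$, the function $u$ is holomorphic, and non-integrability forces it to vanish at these points. So the holomorphic function $\Psi=\theta-u$ has the required values.

Since $e^\varphi=O(\rho^{2r+2})$, we have $\int|\Psi|^2\rho^{-2r-2}<\infty$. For $\lambda\in\mathrm{Hom}(\Gamma,\mathbf R)$ put $\|\lambda\|=\max_k|\lambda(b_k)|$. By Parseval's formula on the compact tori in $X$, every $\gamma$ that occurs in the Laurent expansion of $\Psi$ satisfies

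$$\int\exp\big(2\lambda(\gamma)-(4r+4)\|\lambda\|\big)\,d\lambda<\infty.$$

Hence $\lambda(\gamma)\le(2r+2)\|\lambda\|$ for all $\lambda$. By duality, $\gamma\in\Gamma_0$. ∎

Put $R=\lceil H+1\rceil$. Since $\mathrm{ht}(1-x)\le\mathrm{ht}(x)+\log2$, we have $\sum\mathrm{ht}(b_k)\le sR$. Call a *block* the set of $\gamma\in\Gamma$ that can be written as $\sum c_kb_k$ with $(c_k)$ in a given cube of side $1/R$. We apply the determinant method of Bombieri–Pila [BP] and Laurent [La] at all the real places of $K$.

**Lemma 5.3.** *The $\mathbf Q$-span of a block in $K$ has dimension at most $2^{n+1}60^s$.*

Proof. There are at most $2^n$ square classes in $\Gamma$. It suffices to show that $M\le2\cdot60^s$ whenever $\gamma_1,\dots,\gamma_M$ are $\mathbf Q$-linearly independent elements of the block in a single square class. After dividing by $\gamma_1$, we may assume that the $\gamma_a$ are totally positive and have coordinates $|c_{ak}|\le1/R$.

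Choose $\sigma_1,\dots,\sigma_M$ with $\Delta=\det(\sigma_l\gamma_a)\ne0$. For a place $v$ of $K$ put

$$n_v=\frac{[K_v:\mathbf Q_v]}{[K:\mathbf Q]},\qquad W_v=\frac1R\sum_{l,k}\big|\log|\sigma_lb_k|_v\big|.$$

Then $\sum_vn_vW_v\le2sM$. At a finite place, $\log|\Delta|_v\le W_v$.

At a real place, total positivity gives $|\Delta|_v=|\Delta_v(1)|$, where

$$\Delta_v(z)=\det\Big(\exp\Big(z\sum_kc_{ak}\log|\sigma_lb_k|_v\Big)\Big)_{a,l}.$$

Expand each column as a power series in the $s$ coordinates $c_{ak}$. A nonzero term of the determinant uses $M$ distinct monomials. So $\Delta_v$ vanishes at 0 to order at least $\Theta$, the least possible sum of the degrees of $M$ distinct monomials in $s$ variables. Schwarz's lemma on $|z|\le3$ yields

$$\log|\Delta|_v\le-\Theta+\log M!+3W_v.$$

The product formula now gives $\Theta\le M(\log M+6s)$.

Let $d\ge0$ be least with $\binom{d+s}s>M/2$, and put $t=d/s$. Then $\Theta\ge dM/2$ and $M<2(e(1+t))^s$. Thus

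$$t/2\le\log(1+t)+7+\tfrac12\log2.$$

This forces $t<21$, and so $M<2(22e)^s<2\cdot60^s$. ∎

**Proof of Theorem 1.4(b).** By Lemmas 4.1, 5.1 and 5.2, the matrix $(\sigma_j\gamma)$, $\gamma\in\Gamma_0$, has rank $D$. So the $\mathbf Q$-span of $\Gamma_0$ in $K$ has dimension at least $D$.

Since $2r+2\le2s$, the set $\sum|c_k|\le2r+2$ is covered by $2^s\binom{3s}s\le14^s$ unit cubes. Hence $\Gamma_0$ is covered by $(14R)^s$ blocks, and

$$D\le2^{n+1}(840R)^{2n}.$$

Finally, $R\le H+2$ and $m\le60D^2$. ∎

## §6. Identities of Arbitrary Height.

Here we use the fact that the values in Lemma 4.1 are not only distinct but at least $1/(2m)$ apart. The following lemma is a variant of Yomdin's quantitative Sard theorem [Y], with explicit dependence on the dimension. The curve in its proof is the "talweg" of D'Acunto and Kurdyka [DK].

**Lemma 6.1.** *Let $u_1,\dots,u_n$ be linear forms on $\mathbf R^r$. Let $G,g_1,\dots,g_n$ be real polynomials of degree at most $k$, where $k\ge1$, such that*

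$$dG=\sum g_i\,\frac{du_i}{1+u_i^2}.$$

*Let $\eta>0$. Suppose that the points $z_1,\dots,z_D$ satisfy $\sum_ig_i(z_j)^2\le\eta^2$, and that $|G(z_j)-G(z_l)|>2\eta$ for $j\ne l$. Then $D\le8n(2k)^{r+1}$.*

Proof. Choose $\delta>0$ with $\delta|z_j|^2\le1$ for all $j$. Introduce a further variable $y$, and put

$$G^+=G+\eta y,\qquad E_0=\eta^{-2}\sum g_i^2+y^2+\delta|z|^2.$$

By Sard's theorem there is a linear form $\ell$ in $(z,y)$, so small that $|\ell|\le(1+E_0)/4$, whose gradient is a regular value of the map

$$(z,y,\mu)\longmapsto\nabla E_0-\mu\nabla G^+.$$

Put $E=E_0-\ell$. The equations $\nabla E=\mu\nabla G^+$ then define a smooth curve $\mathcal C$ in $\mathbf R^{r+2}$. Let $\mathcal C'$ be the part of $\mathcal C$ where $E_0<9$.

Suppose that $|t-G(z_j)|\le\eta$. The smooth hypersurface $G^+=t$ contains a point $(z_j,y)$ with $|y|\le1$, and there $E\le4$. The function $E$ is proper and bounded below, so it has a minimum on this hypersurface, and $E_0\le17/3$ at that minimum. By Lagrange's rule, $t\in G^+(\mathcal C')$. Thus $G^+(\mathcal C')$ contains $D$ disjoint intervals of length $2\eta$.

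On $\mathcal C'$ we have $|g_i|\le3\eta$ and $|y|\le3$. Therefore

$$2\eta D\le\int_{\mathcal C'}|dG^+|\le3\eta\sum_i\int_{\mathcal C'}|d\arctan u_i|+\eta\int_{\mathcal C'}|dy|.$$

Almost every level set of $u_i$, or of $y$, meets $\mathcal C$ transversally. By Bézout's theorem it does so in at most $(2k)^{r+1}$ points. So the right side is at most $(3\pi n+6)\,\eta\,(2k)^{r+1}$. ∎

We next approximate the dilogarithm. Let $\Lambda(u)=\mathrm{Li}_2(e^u)$. For $0<y\le\frac12$, put $u=\log y$ and $v=\log(1-y)$. Then

$$L(y)=\tfrac12uv+\Lambda(u),\qquad v=-\Lambda'(u).$$

Given $k$, let $J$ be least with $2^J\ge2k$. Cover $(-\infty,-\log2]$ by the intervals

$$I_j=[-2^{j+1}\log2,\,-2^j\log2]\quad(0\le j<J),\qquad I_J=(-\infty,\,-2^J\log2].$$

For $j<J$, let $P_j$ be the Taylor polynomial of $\Lambda$ of degree $k$ at the midpoint of $I_j$. Put $P_J=0$. There is an absolute constant $k_0\ge2$ such that, for $k\ge k_0$,

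$$|\Lambda-P_j|\le2^{-k},\qquad(1+u^2)\,|\Lambda'-P_j'|\le2^{-k}\qquad\text{on }I_j.\tag{6.2}$$

Indeed, $\Lambda$ is holomorphic and bounded by $\pi^2/6$ on $\mathrm{Re}\,u<0$. For $j<J$, the distance from the midpoint of $I_j$ to 0 is three times the half-length of $I_j$. Cauchy's estimates then bound both quantities by $O(k^33^{-k})$. On $I_J$ both are $O(k^24^{-k})$.

**Proof of Theorem 1.4(c).** Put $\eta=1/(5m)$ and $k=\max(k_0,\lceil\log_2(5mN)\rceil)$. Let $\sigma$ be one of the $D$ elements of Lemma 4.1.

For each $i$, choose $\pi_i$ in the group of order 6 generated by $x\mapsto1-x$ and $x\mapsto1/x$, so that $y_i=\pi_i(\sigma x_i)$ lies in $(0,\frac12]$. Then choose $j_i$ with $\log y_i\in I_{j_i}$. Call $(\pi_i,j_i)_{i\le n}$ the *type* of $\sigma$. There are at most $(6(J+1))^n$ types.

Fix a type and put $e_i'=\mathrm{sgn}(\pi_i)e_i$. Let $V\subset\mathbf R^{2n}$ be the space of vectors

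$$(u_i,v_i)_i=\big(\lambda(\pi_ix_i),\,\lambda(1-\pi_ix_i)\big)_i,\qquad\lambda\in\mathrm{Hom}(K^\times,\mathbf R).$$

By (4.2), $V$ is isotropic for $\sum e_i'\,du_i\wedge dv_i$. So $\dim V\le n$, and $\sum e_i'\,u_i\,dv_i=\sum e_i'\,v_i\,du_i$ on $V$. It follows that the polynomials

$$G=\sum e_i'\big(\tfrac12u_iv_i+P_{j_i}(u_i)\big),\qquad g_i=e_i'(1+u_i^2)\big(v_i+P_{j_i}'(u_i)\big)$$

satisfy the differential relation of Lemma 6.1 on $V$. Their degrees are at most $k+1$.

Each $\sigma$ of the given type defines a point $z_\sigma\in V$, by taking $\lambda=\log|\sigma(\cdot)|$. Since $N2^{-k}\le\eta$, (6.2) gives

$$\sum_ig_i(z_\sigma)^2\le\eta^2,\qquad\Big|G(z_\sigma)-\sum e_i'L(y_i)\Big|\le\eta.$$

Moreover $\sum e_i'L(y_i)\equiv\frac{\pi^2}6c(\sigma\xi)$ modulo $\pi^2/6$. By Lemma 4.1, these sums for different $\sigma$ are at least $\pi^2/(12m)>4\eta$ apart. So Lemma 6.1 applies, and summing over the types gives

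$$D\le8n\,(6\log_2k+18)^n\,(2k+2)^{n+1}.\tag{6.3}$$

Together with $m\le60D^2$, this gives

$$\log m\le C_1n\log(\log m+\log N+3).$$

If $\log m\le\log N+3$, the first assertion follows at once. Otherwise $\log m\le C_1n\log(2\log m)$, whence $\log m\le C_2n\log(n+1)$, and it follows again.

If $\log N\le n$, the first assertion shows that $k=O(n\log n)$. Then (6.3) gives $\log D\le(1+o(1))\,n\log n$. Since $D\ge m^{1-o(1)}$, the second assertion follows. ∎

## §7. Concluding Remarks.

Suppose that $x\in(0,1)^n$ solves Nahm's equations $1-x_i=\prod_jx_j^{A_{ij}}$ for a symmetric rational matrix $A$. The symmetry of $A$ gives $\beta(\sum[1-x_i])=0$. So if $x$ is totally real, the effective central charge $\frac6{\pi^2}\sum L(1-x_i)$ has denominator at most $n^{(1+o(1))n}$, whatever the entries of $A$. It therefore takes at most $n^{(2+o(1))n}$ values in rank $n$.

Three limitations remain. First, we do not know whether the factor $\log n$ in Theorem 1.4(c) can be removed when the heights are unbounded. Second, both bounds use total reality, and they say nothing about torsion classes whose arguments have non-real conjugates. Third, the bounds concern sums annihilated by the beta map. It is expected that every rational value of $c$ at algebraic arguments arises in this way, but that is a transcendence problem which we do not address.
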